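\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cK}{\mathscr K}
\newcommand{\cP}{\mathscr P}
\newcommand{\cV}{\mathscr V}
\newcommand{\bc}{\mathbf c}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Guess}{\operatorname{Guess}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\then}{\underline{then}}
\newcommand{\Then}{\underline{Then}}
\newcommand{\when}{\underline{when}}

\begin{document}

\title{Universal metrizable groups}
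\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of a universal topological group of uncountable
weight $\lambda$ for metrizable groups, and more generally for groups of a
given character $\theta<\lambda$. First, we prove that a universal member
exists whenever $2^{<\lambda}=\lambda$. So there is a universal metrizable
group in every strong limit weight, and under GCH in every infinite weight.
Such results were known for Abelian groups and for groups with a
bi-invariant metric. The universal group is complete, and in the metrizable
case the embeddings can be made isometric. Second, we prove the converse for
every limit cardinal which is regular or is not a fixed point of the aleph
function, and we prove non-existence in every regular $\lambda$ with
$\mu^+<\lambda<2^\mu$ for some regular $\mu$. Third, we show that existence
in weight $\aleph_1$, and in weight continuum, is independent of ZFC.
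\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0 \quad Introduction, \pageref{intro}
\medskip

\noindent \S1 \quad Existence, \pageref{existence}
\begin{enumerate}
\item[{}] [We describe a group with seminorms, together with the moduli of
continuity of its inner automorphisms, by a universal Horn theory. The
universal group is obtained from the continuous elements of a universal
model.]
\end{enumerate}
\medskip

\noindent \S2 \quad Coding a colouring in a group, \pageref{coding}
\begin{enumerate}
\item[{}] [To every colouring of pairs of ordinals we attach a discrete
group, which records the colouring by commutator equations of bounded
length.]
\end{enumerate}
\medskip

\noindent \S3 \quad Non-existence, \pageref{nonexistence}
\begin{enumerate}
\item[{}] [We show that approximate solutions of these equations omit a
configuration of four points. Club guessing then gives a group from \S2
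which cannot be embedded.]
\end{enumerate}

\section{Introduction}\label{intro}

Uspenskij proved that some topological group with a countable base contains
a copy of every such group, see \cite{Us86}, \cite{Us90}. He asked whether
the same holds in uncountable weights. On this problem see Pestov
\cite{Pe07} and Mbombo--Pestov \cite{MP12}; it is listed as open in
\cite{Me26}. The groups with a countable base are exactly the metrizable
groups of countable weight. So the problem also has a metrizable form, which
is our subject:
\begin{enumerate}
\item[$\boxplus$] for which uncountable $\lambda$ is there a metrizable
group of weight $\lambda$ containing every metrizable group of weight
$\le\lambda$?
\end{enumerate}

The earlier positive results on metrizable groups of uncountable weight
restrict the way in which conjugation acts:
\begin{enumerate}
\item[$(a)$] Shkarin \cite{Sk99} treated Abelian groups. In particular,
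there is a universal Abelian topological group of weight $\lambda$ when
$2^{<\lambda}=\lambda$.
\item[$(b)$] Doucha \cite{Do17} proved that, under GCH, every uncountable
density carries an isometrically universal group with a bi-invariant metric.
\item[$(c)$] Mbombo and Pestov \cite{MP12} examined the isometry group of
the Urysohn--Kat\v etov space of uncountable weight
$\lambda=\lambda^{<\lambda}$. It contains every group of weight $\le\lambda$
whose topology comes from a bi-invariant metric. But they showed that this
natural candidate does not even contain the Polish group $S_\infty$.
\end{enumerate}
We know of no uncountable $\lambda$ for which $\boxplus$ was answered
positively, even under GCH.

Let $\cK(\lambda,\theta)$ be the class of topological groups of weight
$\le\lambda$ and character $\le\theta$. So $\cK(\lambda,\aleph_0)$ is the
class in $\boxplus$.

\begin{theorem}\label{main}
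Assume $\aleph_0\le\theta<\lambda$.

\noindent 1) Some complete member of $\cK(2^{<\lambda},\theta)$ contains
every member of $\cK(\lambda,\theta)$. Hence if $2^{<\lambda}=\lambda$
\then\ $\cK(\lambda,\theta)$ has a universal member.

\noindent 2) Let $\lambda$ be a limit cardinal which is regular or satisfies
$\lambda<\aleph_\lambda$. \Then\ $\cK(\lambda,\theta)$ has a universal member
if and only if $2^{<\lambda}=\lambda$.

\noindent 3) If $\lambda,\mu$ are regular and $\mu^+<\lambda<2^\mu$ \then\
$\cK(\lambda,\theta)$ has no universal member.
\end{theorem}

\begin{proof}
Part (1) holds by \ref{a1} and \ref{a4}. The rest is \ref{c7}.
\end{proof}

For metrizable groups this gives:

\begin{conclusion}\label{metr}
1) There is a universal metrizable group of weight $\lambda$ for every strong
limit $\lambda$, e.g.\ $\beth_\omega$. Under GCH there is one for every
infinite $\lambda$.

\noindent 2) Some completely metrizable group of weight $\le 2^{\aleph_0}$
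contains all metrizable groups of weight $\le\aleph_1$.

\noindent 3) The existence of a universal metrizable group of weight
$\aleph_1$ is independent of ZFC. So is the existence of one of weight
$2^{\aleph_0}$.
\end{conclusion}

\begin{proof}
1), 2) By \ref{main}(1), and by \cite{Us86} for $\lambda=\aleph_0$.

\noindent 3) Under CH both exist by part (2). For the other direction see
\ref{c8}.
\end{proof}

The difficulty in \S1 is that topological groups do not form an elementary
class. In an elementary extension, conjugation by a new element need not be
continuous, and conjugation by an old one is controlled only if the
vocabulary says so. We therefore name the moduli of continuity by predicates,
and afterwards discard the discontinuous elements. Passing to the continuous
elements is an idea of Doucha \cite{Do18}, who used it to define metric
ultraproducts of groups with left-invariant metrics.

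For non-existence the closest work is Shelah \cite{Sh16}, where abstract
groups are shown to have the olive property, and hence to have no universal
member in many cardinals. But a metrizable group of weight $\lambda$ may have
$\lambda^{\aleph_0}>\lambda$ elements. So two embeddings can be expected to
agree only approximately, and the error is then conjugated by elements over
which we have no control. This is handled in \ref{c5}. The configuration in
\ref{c3} and the argument in \ref{c4} are adapted from \cite{Sh16}. The use
of club guessing for such problems goes back to Kojman--Shelah \cite{KS92}.
We reach singular cardinals through a covering family, as in \cite{KS92} and
\cite[\S3]{Sh17}.

We do not settle Uspenskij's problem for unrestricted character, that is, for
$\theta=\lambda$. The cardinals for which $\boxplus$ is not decided here by
cardinal arithmetic are listed in \ref{c10}.

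\begin{notation}
1) Topological groups are Hausdorff, and ``complete'' means Ra\u\i kov
complete. A complete metrizable group is completely metrizable. For this and
the other standard facts on topological groups see \cite[Ch.~3, 4]{AT08}.

\noindent 2) $G$ \emph{contains} $H$ when $H$ is topologically isomorphic to
a subgroup of $G$. A member of a class is \emph{universal} when it contains
all the members.

\noindent 3) $e$ is the unit of a group, and $[g,h]=ghg^{-1}h^{-1}$.

\noindent 4) $2^{<\lambda}=\sup\{2^\mu:\mu<\lambda\}$, and a club is a closed
unbounded set.
\end{notation}

\section{Existence}\label{existence}

\begin{definition}\label{a0}
1) A \emph{seminorm} on a group $G$ is a function $\|\cdot\|:G\to[0,\infty)$
with $\|e\|=0$, $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$.

\noindent 2) Given seminorms $\|\cdot\|_i$ for $i<\theta$, let
$B_{i,q}=\{x:\|x\|_i<q\}$ and $B_{u,q}=\bigcap_{i\in u}B_{i,q}$. In this
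section $q,r$ are positive rationals and $u$ is a finite non-empty subset of
$\theta$.

\noindent 3) For a cardinal $\theta\ge1$, a group $G$ with such seminorms is
\emph{$\theta$-normed} \when:
\begin{enumerate}
\item[$(a)$] if $\|x\|_i=0$ for every $i<\theta$ then $x=e$
\item[$(b)$] for every $g\in G$ and every $i,q$ there are $u,r$ such that
$gB_{u,r}g^{-1}\subseteq B_{i,q}$.
\end{enumerate}
\end{definition}

\begin{fact}\label{a1}
1) In a $\theta$-normed group the sets $B_{u,r}$ are a base at $e$ of a group
topology, and the seminorms are continuous. For infinite $\theta$, the
topological groups obtained in this way are exactly those of character
$\le\theta$. For $\theta=1$ we get the metrizable groups, with
$\|x^{-1}y\|_0$ an arbitrary compatible left-invariant metric.

\noindent 2) A homomorphism of $\theta$-normed groups which preserves every
seminorm is a topological embedding.

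\noindent 3) The seminorms of a $\theta$-normed group extend continuously to
its completion and generate the topology there.
\end{fact}

\begin{proof}
Part (1) is the Birkhoff--Kakutani construction of continuous seminorms, see
\cite[\S3.3]{AT08}, and part (2) is immediate. In part (3) the extensions
exist because $|\,\|x\|_i-\|y\|_i|\le\|x^{-1}y\|_i$. They generate the
topology because a ball in the completion is open, so lies in the closure of
its trace on the group.
\end{proof}

We recall the construction of special models in the form we need.

\begin{fact}\label{a2}
Let $T^*$ be a complete first order theory with infinite models, and let
$\aleph_0\le|T^*|<\lambda$. \Then\ $T^*$ has a model $N$ of cardinality
$\le2^{<\lambda}$ in which every model of $T^*$ of cardinality $\le\lambda$
can be embedded.
\end{fact}

\begin{proof}
For $\mu\ge|T^*|$, every model of cardinality $\le2^\mu$ has a
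$\mu^+$-saturated elementary extension of cardinality $\le 2^\mu$, see
\cite[\S5.1]{CK90}. So there is an elementary chain
$\langle N_\mu:|T^*|\le\mu<\lambda\rangle$, indexed by cardinals, with
$N_\mu$ being $\mu^+$-saturated of cardinality $\le2^\mu$. Let $N$ be its
union. Given a model $\{m_\alpha:\alpha<\lambda\}$ of $T^*$, we define an
elementary map $h$ by induction on $\alpha$, choosing
$h(m_\alpha)\in N_{|\alpha|+|T^*|}$ by saturation.
\end{proof}

\begin{theorem}\label{a4}
Let $\lambda$ be uncountable and $1\le\theta<\lambda$. \Then\ there is a
complete $\theta$-normed group $U$ of weight $\le2^{<\lambda}$ such that
every $\theta$-normed group of weight $\le\lambda$ has a homomorphism into
$U$ preserving every seminorm.
\end{theorem}

\begin{proof}
\underline{Step A}: The theory.

The vocabulary consists of the group operations, $e$, and unary predicates
$B_{i,q}$ and $P_{i,q,u,r}$, the latter only for $i\in u$ and $r\le q$. It
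has cardinality $\theta+\aleph_0<\lambda$. We write $B_{u,r}$ for the
intersection of the $B_{j,r}$ with $j\in u$. Let $T$ say:
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(a)] the group axioms
\item[(b)] $e$ satisfies every one of the predicates
\item[(c)] $B_{i,q}(x)\to B_{i,q}(x^{-1})$
\item[(d)] $B_{i,q}(x)\wedge B_{i,r}(y)\to B_{i,q+r}(xy)$
\item[(e)] $P_{i,q,u,r}(g)\wedge B_{u,r}(x)\to B_{i,q}(gxg^{-1})$.
\end{enumerate}
\end{enumerate}
By (b) and (d), $B_{i,q}$ increases with $q$. Now
\begin{enumerate}
\item[$(*)_2$] a $\theta$-normed group $G$ becomes a model $M_G$ of $T$ if
we interpret $B_{i,q}$ as in \ref{a0} and let
$P_{i,q,u,r}=\{g:gB_{u,r}g^{-1}\subseteq B_{i,q}\}$. Moreover, for all
$g,i,q$ there are $u,r$ such that $M_G\models P_{i,q,u,r}(g)$.
\end{enumerate}
[Why? We have $e\in P_{i,q,u,r}$ because $i\in u$ and $r\le q$, and the other
axioms are clear. For the last sentence use \ref{a0}(3)(b), enlarging $u$ and
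decreasing $r$ if necessary.]
\medskip

\noindent\underline{Step B}: A universal model.
\begin{enumerate}
\item[$(*)_3$] There is $N\models T$ of cardinality $\le2^{<\lambda}$ in
which every model of $T$ of cardinality $\le\lambda$ can be embedded.
\end{enumerate}
[Why? Choose one model $M_s$ for each completion $s$ of $T$, and let
$M^*=\prod_sM_s$, where a predicate holds when it holds in every coordinate.
As $T$ is a universal Horn theory, $M^*\models T$. By $(*)_1$(b), the
inclusion of the factor $M_s$ in $M^*$ preserves the predicates and their
negations. Any $M\models T$ is elementarily equivalent to some $M_s$, so
every finite part of its quantifier free diagram is satisfiable in $M^*$.
Hence if $M$ has cardinality $\le\lambda$, it embeds in a model of
$T^*=\operatorname{Th}(M^*)$ of cardinality $\le\lambda$. Now apply
\ref{a2}.]
\medskip

\noindent\underline{Step C}: The continuous elements.

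For $x\in N$ let $\|x\|_i=\inf\{q:x\in B^N_{i,q}\}\in[0,\infty]$. By
$(*)_1$(b),(c),(d) this is a seminorm, except that it may take the value
$\infty$. Also
\[
\{x:\|x\|_i<q\}\subseteq B^N_{i,q}\subseteq\{x:\|x\|_i\le q\}.
\]
Call $g\in N$ \emph{continuous} \when\ for every $i,q$ there are $u,r$ with
$gB^N_{u,r}g^{-1}\subseteq B^N_{i,q}$. Let
\begin{align*}
N^\circ&=\{g\in N: g,g^{-1}\text{ are continuous and }\|g\|_i<\infty
\text{ for all }i<\theta\},\\
N^{\circ\circ}&=\{g\in N^\circ:\|g\|_i=0\text{ for all }i<\theta\}.
\end{align*}
Then
\begin{enumerate}
\item[$(*)_4$] $N^\circ$ is a subgroup of $N$, $N^{\circ\circ}$ is a normal
subgroup of $N^\circ$, and $U_0=N^\circ/N^{\circ\circ}$ is a $\theta$-normed
group.
\end{enumerate}
[Why? Let $g,h$ be continuous and let $i,q$ be given. Choose $u,r$ for $g$.
For each $j\in u$ choose $u_j,r_j$ with
$hB^N_{u_j,r_j}h^{-1}\subseteq B^N_{j,r}$. Then $\bigcup_ju_j$ and
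$\min_jr_j$ serve for $gh$. So $N^\circ$ is a subgroup.

Clearly $N^{\circ\circ}$ is a subgroup. Each $x\in N^{\circ\circ}$ lies in
every $B^N_{u,r}$. So for $g\in N^\circ$ the element $gxg^{-1}$ lies in every
$B^N_{i,q}$, which proves normality. The seminorms are constant on cosets of
$N^{\circ\circ}$, and \ref{a0}(3)(a) holds in the quotient by definition.
Lastly, \ref{a0}(3)(b) follows from continuity, applied to $q/2$, and the
displayed inclusions.]

Let $U$ be the completion of $U_0$. By \ref{a1}(3) it is $\theta$-normed. The
weight of a topological group is at most the product of its density and its
character, so $U$ has weight $\le2^{<\lambda}$.
\medskip

\noindent\underline{Step D}: Universality.

Let $G$ be $\theta$-normed of weight $\le\lambda$, and let $G_0$ be a dense
subgroup of cardinality $\le\lambda$. By $(*)_2$ and $(*)_3$ there is an
embedding $h$ of $M_{G_0}$ into $N$. It preserves each $B_{i,q}$ and its
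negation, so $\|h(g)\|_i=\|g\|_i$ for all $g\in G_0$ and $i<\theta$.

Given $g\in G_0$ and $i,q$, choose $u,r$ such that $P_{i,q,u,r}(g)$ holds.
Then $P_{i,q,u,r}(h(g))$ holds in $N$. So by $(*)_1$(e), conjugation by
$h(g)$ maps the whole of $B^N_{u,r}$ into $B^N_{i,q}$. Hence $h(g)$ is
continuous, and so is $h(g)^{-1}=h(g^{-1})$.

Thus $h$ maps into $N^\circ$ and induces a homomorphism $G_0\to U$ preserving
the seminorms. As $U$ is complete, this extends to a continuous homomorphism
on $G$. By density, the extension also preserves the seminorms.
\end{proof}

\begin{conclusion}\label{a6}
Assume $2^{<\lambda}=\lambda>\aleph_0$.

\noindent 1) Among the topological groups of weight $\le\lambda$ equipped
with a compatible left-invariant metric, there is one in which all of them
embed by isometric homomorphisms.

\noindent 2) The class of groups of weight $\le\lambda$ which embed in a
product of metrizable groups (that is, the $\omega$-balanced ones) has a
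universal member.

\noindent 3) So has the class of groups of weight $\le\lambda$ which embed in
a product of groups, each of character $<\lambda$.
\end{conclusion}

\begin{proof}
1) This is \ref{a4} for $\theta=1$.

\noindent 2), 3) For $\aleph_0\le\theta<\lambda$ let $U_\theta$ be universal
in $\cK(\lambda,\theta)$. Let $G$ have weight $\le\lambda$ and be a subgroup
of a product $\prod_sG_s$. Every neighbourhood of $e$ in $G$ includes one
which depends on finitely many coordinates, so at most $\lambda$ factors are
needed. Replace each $G_s$ by the projection of $G$. Then $G_s$ has density
$\le\lambda$ and character $<\lambda$, hence weight $\le\lambda$. So
$(U_{\aleph_0})^\lambda$ serves in part (2), and
$\prod_\theta(U_\theta)^\lambda$ serves in part (3). Both have weight
$\lambda$ and belong to the class in question.
\end{proof}

\section{Coding a colouring in a group}\label{coding}

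\begin{definition}\label{b1}
Let $\kappa$ be an infinite cardinal. A \emph{colouring} of $\kappa$ is a
function $\bc$ with $\bc(\beta,\gamma)\in\{0,1\}$ for $\beta<\gamma<\kappa$.
We let
\[
\Psi_{\bc}=\{(\alpha,\alpha',\gamma):\alpha<\alpha'<\gamma<\kappa\text{ and }
\bc(\beta,\gamma)=0\text{ for every }\beta\in[\alpha,\alpha']\}.
\]
\end{definition}

\begin{claim}\label{b2}
For every colouring $\bc$ of $\kappa$ there are a group $H_{\bc}$ of
cardinality $\le\kappa$ and elements $z$ and
$a_\alpha,b_\alpha,d_\alpha,y_\alpha$ (for $\alpha<\kappa$) of it such that:
\begin{enumerate}
\item[$(a)$] $[y_\beta,a_\alpha]=e$ when $\alpha<\beta$
\item[$(b)$] $[y_\beta,b_\alpha]=e$ when $\beta<\alpha$
\item[$(c)$] $[y_\beta,d_\gamma]=e$ when $\beta<\gamma$ and
$\bc(\beta,\gamma)=1$
\item[$(d)$] $[y_\beta,z]\ne e$ for every $\beta$
\item[$(e)$] $[[a_\alpha,b_{\alpha'}],d_\gamma]=z$ when
$(\alpha,\alpha',\gamma)\in\Psi_{\bc}$.
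\end{enumerate}
\end{claim}

\begin{proof}
Let $W$ be the vector space over $\mathbb F_2$ with basis
\[
\{v,v_*\}\cup\{v_\gamma:\gamma<\kappa\}\cup
\{v_{\alpha',\gamma}:\alpha',\gamma<\kappa\}.
\]
Define linear maps $\mathsf a_\alpha,\mathsf b_{\alpha'},\mathsf d_\gamma,
\mathsf z$ by
\[
\mathsf d_\gamma v=v_\gamma,\qquad
\mathsf b_{\alpha'}v_\gamma=v_{\alpha',\gamma},\qquad
\mathsf a_\alpha v_{\alpha',\gamma}=v_*\ \text{ if }
(\alpha,\alpha',\gamma)\in\Psi_{\bc},\qquad
\mathsf zv=v_*,
\]
all other values on basis vectors being $0$. Each of these maps has square
$0$. So $a_\alpha=1+\mathsf a_\alpha$, $b_\alpha=1+\mathsf b_\alpha$,
$d_\alpha=1+\mathsf d_\alpha$ and $z=1+\mathsf z$ are their own inverses. By
expanding we get
\begin{enumerate}
\item[$(*)_1$] if $X^2=Y^2=YX=0$ then $[1+X,1+Y]=1+XY$.
\end{enumerate}
The range of $\mathsf a_\alpha$ lies in $\mathbb F_2v_*$, and all our linear
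maps $\mathsf a_\alpha,\mathsf b_{\alpha'},\mathsf d_\gamma$ kill $v_*$. So
$(*)_1$ applies to the pair $(\mathsf a_\alpha,\mathsf b_{\alpha'})$ and then
to the pair $(\mathsf a_\alpha\mathsf b_{\alpha'},\mathsf d_\gamma)$. This
gives
\[
[[a_\alpha,b_{\alpha'}],d_\gamma]=
1+\mathsf a_\alpha\mathsf b_{\alpha'}\mathsf d_\gamma,
\]
which equals $z$ when $(\alpha,\alpha',\gamma)\in\Psi_{\bc}$. So clause $(e)$
holds.

For $\beta<\kappa$ let $\Gamma_\beta=\{\gamma>\beta:\bc(\beta,\gamma)=1\}$,
and let $W_\beta$ be the span of
\[
\{v\}\cup\{v_\gamma:\gamma\in\Gamma_\beta\}\cup
\{v_{\alpha',\gamma}:\alpha'>\beta,\ \gamma\in\Gamma_\beta\}.
\]
Then
\begin{enumerate}
\item[$(*)_2$] $W_\beta$ is invariant under $a_\alpha$ for $\alpha<\beta$,
under $b_\alpha$ for $\alpha>\beta$, and under $d_\gamma$ for
$\gamma\in\Gamma_\beta$, but not under $z$.
\end{enumerate}
[Why? For $b_\alpha$ and $d_\gamma$ this is clear, and
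$zv=v+v_*\notin W_\beta$. If $\alpha<\beta<\alpha'$ and
$\gamma\in\Gamma_\beta$, then $\beta$ witnesses
$(\alpha,\alpha',\gamma)\notin\Psi_{\bc}$. So $\mathsf a_\alpha$ vanishes on
$W_\beta$ when $\alpha<\beta$.]

Let the linear automorphisms of $W$ act on the set $W\times\{0,1\}$ through
the first coordinate. Let $y_\beta$ be the permutation which interchanges
$(w,0)$ and $(w,1)$ for each $w\in W_\beta$ and fixes all other points. A
linear automorphism $g$ commutes with $y_\beta$ if and only if
$gW_\beta=W_\beta$. So $(*)_2$ gives clauses $(a)$--$(d)$. Let $H_{\bc}$ be
the group generated by all these permutations.
\end{proof}

\section{Non-existence}\label{nonexistence}

\begin{definition}\label{c1}
Let $\kappa$ be regular and uncountable, and let
$\aleph_0\le\mu<\kappa\le\lambda$.

\noindent 1) $\Guess(\kappa,\mu)$ means that there are $S\subseteq\kappa$ and
sets $C_\delta\subseteq\delta$ of order type $\mu$, for $\delta\in S$, such
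that every club of $\kappa$ includes some $C_\delta$.

\noindent 2) $\Cov(\lambda,\kappa)$ means that there is a family $\cP$ of at
most $\lambda$ subsets of $\lambda$, each of cardinality $\le\kappa$, such
that every subset of $\lambda$ of cardinality $\le\kappa$ is covered by fewer
than $\kappa$ members of $\cP$.
\end{definition}

\begin{fact}\label{c2}
1) (Shelah) If $\mu,\kappa$ are regular and $\mu^+<\kappa$ \then\
$\Guess(\kappa,\mu)$.

\noindent 2) If $\kappa\le\lambda$ is regular and uncountable, and no cardinal
in $(\kappa,\lambda]$ has cofinality $\kappa$, \then\ $\Cov(\lambda,\kappa)$.
\end{fact}

\begin{proof}
1) See \cite[Ch.~III]{Sh94} or \cite[\S2]{AM10}.

\noindent 2) We prove $\Cov(\nu,\kappa)$ by induction on the cardinal
$\nu\in[\kappa,\lambda]$. For $\nu=\kappa$ use $\{\kappa\}$. For $\nu>\kappa$
the induction hypothesis gives such a family on each ordinal in
$[\kappa,\nu)$, and we take the union of these families. If
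$\cf(\nu)>\kappa$, a subset of $\nu$ of cardinality $\le\kappa$ is bounded.
If $\cf(\nu)<\kappa$, it is a union of $\cf(\nu)$ bounded sets, and we use
the regularity of $\kappa$.
\end{proof}

\begin{definition}\label{c3}
1) A \emph{frame} is a set $X$ with binary relations $R_a,R_b,R_d$ and a
ternary relation $R_z$ such that for no $p,q,r,s\in X$ do we have
\[
R_a(p,q)\wedge R_b(q,r)\wedge R_d(q,s)\wedge R_z(p,r,s).
\]

\noindent 2) A frame $X$ \emph{represents} a colouring $\bc$ of $\kappa$
\when\ there are $F:\kappa\to X$ and a partition of $\kappa$ into fewer than
$\kappa$ classes such that, for ordinals in one class:
\begin{enumerate}
\item[$(a)$] if $\alpha<\gamma$ then $R_a(F(\alpha),F(\gamma))$ and
$R_b(F(\alpha),F(\gamma))$
\item[$(b)$] if $\alpha<\gamma$ and $\bc(\alpha,\gamma)=1$ then
$R_d(F(\alpha),F(\gamma))$
\item[$(c)$] if $(\alpha,\alpha',\gamma)\in\Psi_{\bc}$ then
$R_z(F(\alpha),F(\alpha'),F(\gamma))$.
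\end{enumerate}
\end{definition}

\begin{claim}\label{c4}
No frame of cardinality $\le\lambda$ represents all the colourings of
$\kappa$ \when:
\begin{enumerate}
\item[$(a)$] $\kappa$ is regular and $\aleph_0\le\mu<\kappa\le\lambda<2^\mu$
\item[$(b)$] $\Guess(\kappa,\mu)$
\item[$(c)$] $\Cov(\lambda,\kappa)$.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{Step A}: The colourings.

Let $\langle C_\delta:\delta\in S\rangle$ witness $(b)$, and let
$\langle\gamma_{\delta,i}:i<\mu\rangle$ list $C_\delta$ in increasing order.
For $A\subseteq\mu$ define a colouring by
\[
\bc_A(\beta,\delta)=1\quad\text{iff}\quad\delta\in S\text{ and }
\gamma_{\delta,i}\le\beta<\gamma_{\delta,i+1}\text{ for some }i\in A.
\]
Suppose that a frame $X$ with $|X|\le\lambda$ represents every $\bc_A$, say
by $F_A$ and a partition $\Pi_A$.

By $(c)$ there is a family $\cP$ of at most $\lambda$ non-empty subsets of
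$X$, each of cardinality $\le\kappa$, such that the range of each $F_A$ is
covered by fewer than $\kappa$ of them. Refining $\Pi_A$, we may assume that
each $Y\in\Pi_A$ is mapped by $F_A$ into a set $P_{A,Y}\in\cP$. For each
$P\in\cP$ fix, independently of $A$, a function from $\kappa$ onto $P$. Let
$P[\beta]$ be the image of $\beta$ under this function.
\medskip

\noindent\underline{Step B}: The clubs.
\begin{enumerate}
\item[$(*)_1$] For each $A$ there is a club $E_A$ of $\kappa$ such that for
$\varepsilon\in E_A$, $Y\in\Pi_A$ and $P=P_{A,Y}$:
\begin{enumerate}
\item[(i)] $F_A$ maps $Y\cap\varepsilon$ into $P[\varepsilon]$
\item[(ii)] if $Z$ is $Y$, or is $\{\alpha\in Y:R(p,F_A(\alpha))\}$ with
$p\in P[\varepsilon]$ and $R\in\{R_a,R_b\}$, and if
$Z\nsubseteq\varepsilon$, then $Z\cap\varepsilon$ is unbounded in
$\varepsilon$.
\end{enumerate}
\end{enumerate}
[Why? Fix $Y$. Clause (i) holds on a club. For a single set $Z$ the demand in
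(ii) holds on a club: take the ordinals above $\sup Z$ if $Z$ is bounded, and
the limit points of $Z$ otherwise. Take the diagonal intersection along the
enumeration of $P$. Then intersect over the classes $Y$, of which there are
fewer than $\kappa$.]

Choose $\delta_A\in S$ with $C_{\delta_A}\subseteq E_A$, and let $Y_A$ be the
class of $\delta_A$ in $\Pi_A$. The triple
$(\delta_A,P_{A,Y_A},F_A(\delta_A))$ has at most $\lambda<2^\mu$ possible
values. So it has the same value $(\delta,P,s)$ for two different sets
$A,B\subseteq\mu$. Without loss of generality there is $i\in A\setminus B$.
Let $\varepsilon=\gamma_{\delta,i+1}$ and $J=[\gamma_{\delta,i},\varepsilon)$.
Thus
\begin{enumerate}
\item[$(*)_2$] $\varepsilon\in E_A\cap E_B$, $\varepsilon<\delta$, and for
every $\beta\in J$ we have $\bc_A(\beta,\delta)=1$ and
$\bc_B(\beta,\delta)=0$.
\end{enumerate}
\medskip

\noindent\underline{Step C}: Three reflections.

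First, $\delta\in Y_B\setminus\varepsilon$, so by $(*)_1$(ii) there is
$\alpha\in Y_B\cap J$. Let $p=F_B(\alpha)$. Then $p\in P[\varepsilon]$ by
$(*)_1$(i), and $R_a(p,s)$ by \ref{c3}(2)(a).

Second, $s=F_A(\delta)$, so $\delta$ belongs to
$\{\xi\in Y_A:R_a(p,F_A(\xi))\}$. By $(*)_1$(ii) this set has a member
$\beta\in(\alpha,\varepsilon)$. Let $q=F_A(\beta)$. Then
$q\in P[\varepsilon]$ and $R_a(p,q)$. As $\beta<\delta$ are in $Y_A$ and
$\bc_A(\beta,\delta)=1$, we also have $R_b(q,s)$ and $R_d(q,s)$.

Third, $s=F_B(\delta)$, so $\delta$ belongs to
$\{\xi\in Y_B:R_b(q,F_B(\xi))\}$. By $(*)_1$(ii) this set has a member
$\alpha'\in(\beta,\varepsilon)$. Let $r=F_B(\alpha')$, so $R_b(q,r)$. Since
$[\alpha,\alpha']\subseteq J$, we have
$(\alpha,\alpha',\delta)\in\Psi_{\bc_B}$ by $(*)_2$. These three ordinals are
in $Y_B$, hence $R_z(p,r,s)$.

Now $p,q,r,s$ contradict \ref{c3}(1).
\end{proof}

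Next we build a frame from a topological group. Its size depends only on the
weight of the group, and not on its cardinality.

\begin{claim}\label{c5}
Assume $\aleph_0\le\theta<\kappa\le\lambda$ and $G\in\cK(\lambda,\theta)$.
\Then\ there is a frame $X$ of cardinality $\le\lambda$ which represents
every colouring $\bc$ of $\kappa$ such that $G$ contains the discrete group
$H_{\bc}$.
\end{claim}

\begin{proof}
\underline{Step A}: An absolute constant.

In the free group on the eleven letters
$a,b,d,z,a',b',d',z',y,y',y''$ consider the words
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(i)] $[[a,b],d]z^{-1}$,\quad $[y',a']$,\quad $[y'',b']$,\quad $[y,d']$
\item[(ii)] $a^{-1}a'$,\quad $b^{-1}b'$,\quad $d^{-1}d'$,\quad
$z^{-1}z'$,\quad $y^{-1}y'$,\quad $y^{-1}y''$.
\end{enumerate}
\end{enumerate}
Modulo these words, $y$ commutes with $a,b,d$, hence with $z=z'$. So $[y,z']$
lies in their normal closure. Fix a natural number $\ell\ge 1$ such that
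\begin{enumerate}
\item[$(*)_2$] $[y,z']$ is a product of at most $\ell$ conjugates of the
words in $(*)_1$ and their inverses, each conjugating word having length
$\le\ell$.
\end{enumerate}
Let $n=2\ell+1$.
\medskip

\noindent\underline{Step B}: Cells.

Let $\cV$ be a base at $e$ consisting of at most $\theta$ symmetric open
sets, and let $D\subseteq G$ be dense with $|D|\le\lambda$. A \emph{scale} is
a sequence $\bar V=\langle V_0,\dots,V_n\rangle$ from $\cV$ such that
$V_{k+1}V_{k+1}\subseteq V_k$ for $k<n$. There are at most $\theta$ scales.
Call $g\in G$ \emph{$\bar V$-tame} \when
\[
gV_{k+1}g^{-1}\cup g^{-1}V_{k+1}g\subseteq V_k\qquad\text{for every }k<n.
\]
Choosing the $V_k$ one after another, we see that
\begin{enumerate}
\item[$(*)_3$] for every $V_0\in\cV$ and finite subset of $G$, there is a
scale starting with $V_0$ for which all members of this subset are tame.
\end{enumerate}

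We write the members of $G^5$ as $x=(x_a,x_b,x_d,x_y,x_z)$. Let $X$ be the
set of pairs $p=(\bar V,w)$, where $\bar V$ is a scale and $w\in D^5$. So
$|X|\le\lambda$. The \emph{cell} of $p$ is the set of $x\in G^5$ such that
each coordinate $x_j$ is $\bar V$-tame and belongs to $w_jV_n$. As $D$ is
dense and $V_n$ is symmetric,
\begin{enumerate}
\item[$(*)_4$] every tuple of $\bar V$-tame elements lies in the cell of some
$(\bar V,w)$. If $x,x'$ lie in one such cell then $x_j^{-1}x'_j\in V_{n-1}$
for each coordinate $j$.
\end{enumerate}

The relations of $X$ hold only between pairs having the same scale $\bar V$.
For such pairs they are defined as follows, where $x^p$ ranges over the cell
of $p$, and similarly for $q,r,s$:
\begin{enumerate}
\item[$(*)_5$]
\begin{enumerate}
\item[(a)] $R_a(p,q)$ iff some $x^p,x^q$ satisfy $[x^q_y,x^p_a]=e$
\item[(b)] $R_b(q,r)$ iff some $x^q,x^r$ satisfy $[x^q_y,x^r_b]=e$
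\item[(c)] $R_d(q,s)$ iff some $x^q,x^s$ satisfy $[x^q_y,x^s_d]=e$ and
$[x^q_y,x^s_z]\notin V_0$
\item[(d)] $R_z(p,r,s)$ iff some $x^p,x^r,x^s$ satisfy
$[[x^p_a,x^r_b],x^s_d]=x^s_z$.
\end{enumerate}
\end{enumerate}
\medskip

\noindent\underline{Step C}: $X$ is a frame.

Suppose $p,q,r,s$ form the forbidden configuration. Then all four have the
same scale $\bar V$. We give values in $G$ to the eleven letters. The
witnesses to $R_z(p,r,s)$ give $a,b,d,z$. The witnesses to $R_a(p,q)$ give
$a',y'$, those to $R_b(q,r)$ give $y'',b'$, and those to $R_d(q,s)$ give
$y,d',z'$. All the values are $\bar V$-tame, and $[y,z']\notin V_0$.

The words in $(*)_1$(i) have value $e$. By $(*)_4$, the words in $(*)_1$(ii)
have values in $V_{n-1}=V_{2\ell}$, and so do their inverses. By tameness,
conjugation by a word of length $\le\ell$ in the eleven values maps
$V_{2\ell}$ into $V_\ell$. A product of at most $\ell$ members of $V_\ell$
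lies in $V_0$. So $[y,z']\in V_0$ by $(*)_2$, a contradiction.
\medskip

\noindent\underline{Step D}: Representing $\bc$.

Let $f$ be a topological embedding of the discrete group $H_{\bc}$ into $G$.
Choose $V_0\in\cV$ with $f(H_{\bc})\cap V_0=\{e\}$. For $\alpha<\kappa$ let
\[
x^\alpha=(f(a_\alpha),f(b_\alpha),f(d_\alpha),f(y_\alpha),f(z)).
\]
By $(*)_3$ and $(*)_4$ there is $F(\alpha)\in X$ whose scale starts with
$V_0$ and whose cell contains $x^\alpha$. Partition $\kappa$ according to the
scale of $F(\alpha)$. There are at most $\theta<\kappa$ classes. By
\ref{b2}(d) and the choice of $V_0$ we have
$[f(y_\alpha),f(z)]\notin V_0$ for every $\alpha$. So, by \ref{b2}, the
tuples $x^\alpha$ witness all the relations required in \ref{c3}(2).
\end{proof}

\begin{conclusion}\label{c6}
Assume clauses $(a)$--$(c)$ of \ref{c4} and $\aleph_0\le\theta<\kappa$.
\Then\ no member of $\cK(\lambda,\theta)$ contains all the discrete groups of
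cardinality $\le\kappa$. In particular $\cK(\lambda,\theta)$ has no universal
member.
\end{conclusion}

\begin{proof}
By \ref{c4} and \ref{c5}. The discrete groups of cardinality $\le\kappa$
belong to $\cK(\lambda,\theta)$.
\end{proof}

\begin{conclusion}\label{c7}
Let $\aleph_0\le\theta<\lambda$. The class $\cK(\lambda,\theta)$ has no
universal member \when\ one of the following holds:
\begin{enumerate}
\item[$(a)$] $\lambda$ is regular and $\mu^+<\lambda<2^\mu$ for some regular
$\mu$
\item[$(b)$] $\lambda$ is a regular limit cardinal and $2^{<\lambda}>\lambda$
\item[$(c)$] $\lambda$ is singular, $\lambda<\aleph_\lambda$ and
$2^{<\lambda}>\lambda$.
\end{enumerate}
\end{conclusion}

\begin{proof}
In case $(a)$ apply \ref{c6} with $\kappa=\lambda$, using \ref{c2}.

In cases $(b)$ and $(c)$ there is $\mu<\lambda$ with $2^\mu>\lambda$. As
$\lambda$ is a limit cardinal, we can take $\mu$ regular, and
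$\mu^+<\lambda$. So $(b)$ reduces to $(a)$.

In case $(c)$ let $\lambda=\aleph_\alpha$, so $\alpha<\lambda$. Choose a
regular $\kappa<\lambda$ larger than $\mu^+$, $\theta$ and $|\alpha|$. Every
singular cardinal $\le\lambda$ has cofinality $\le|\alpha|<\kappa$, and a
regular cardinal above $\kappa$ has cofinality above $\kappa$. So both parts
of \ref{c2} apply, and we finish by \ref{c6}.
\end{proof}

\begin{claim}\label{c8}
Each of the following is consistent relative to ZFC:
\begin{enumerate}
\item[$(a)$] there is no universal metrizable group of weight $\aleph_1$
\item[$(b)$] there is no universal metrizable group of weight
$2^{\aleph_0}$.
\end{enumerate}
\end{claim}

\begin{proof}
$(a)$ Start with a $\diamondsuit$-sequence
$\langle A_\delta:\delta<\omega_1\rangle$. Whenever $\delta$ is a limit
ordinal and $A_\delta$ is unbounded in it, choose
$C_\delta\subseteq A_\delta$ of order type $\omega$. These sets witness
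$\Guess(\aleph_1,\aleph_0)$. Now add $\aleph_2$ Cohen reals. By the countable
chain condition every new club of $\omega_1$ includes an old one, so
$\Guess(\aleph_1,\aleph_0)$ still holds. Apply \ref{c6} with
$\mu=\theta=\aleph_0$ and $\kappa=\lambda=\aleph_1$.

\noindent $(b)$ By Easton's theorem we can have $2^{\aleph_0}=\aleph_3$ and
$2^{\aleph_1}=\aleph_4$. Apply \ref{c7}$(a)$ with $\lambda=\aleph_3$ and
$\mu=\aleph_1$.
\end{proof}

\begin{remark}\label{c9}
The bound on the character cannot be omitted in \ref{c6}. The symmetric group
of $\lambda$, with the topology of pointwise convergence, has weight
$\lambda$. It contains every discrete group of cardinality $\le\lambda$,
through the regular representation.
\end{remark}

\begin{discussion}\label{c10}
By \ref{main}, the answer to $\boxplus$ is given by the condition
$2^{<\lambda}=\lambda$, except possibly for two kinds of cardinals with
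$2^{<\lambda}>\lambda$:
\begin{enumerate}
\item[$(a)$] $\lambda=\nu^+$, where $2^\mu\le\lambda$ for every regular
$\mu<\nu$
\item[$(b)$] singular $\lambda=\aleph_\lambda$.
\end{enumerate}
In case $(a)$ there is no universal member if $\Guess(\nu^+,\nu)$ holds. In
case $(b)$ there is none if $\Cov(\lambda,\kappa)$ holds for arbitrarily
large regular $\kappa<\lambda$. In the other direction, the proof of \ref{a4}
gives a universal member in any $\lambda$ in which the theory $T$ of that
proof has a universal model under embeddings.
\end{discussion}

\begin{question}\label{c11}
Can there be a universal metrizable group of weight $\aleph_1$ when CH fails?
\end{question}

\end{document}
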